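\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eo}{\varepsilon_0}

\title[Sharp comparison of length spectrum metrics]{On the sharp comparison of length spectrum metrics and weak metrics for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Teichm\"uller space of a surface with boundary carries a metric $d_L$ defined by lengths of simple closed curves and a metric $\delta_L$ defined by lengths of curves and arcs. Their difference is known to be bounded where all boundary lengths are at most $\eo$. We find the optimal upper bound for $\delta_L$ in terms of $d_L$ and $\eo$ that is valid for all surfaces. The two metrics are equal when $\eo\le\log 2$, and this threshold is sharp on every surface of Euler characteristic at most $-2$. We also find the sharp threshold for the corresponding weak metrics when the boundary lengths are fixed, and the growth of the best additive constant on a given surface.

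\bigskip
\noindent AMS Mathematics Subject Classification: 32G15; 30F60.

\medskip
\noindent Keywords: Teichm\"uller space, length spectrum metric, arc metric, Thurston's asymmetric metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a connected oriented surface of finite type and negative Euler characteristic, with $b\ge1$ boundary components and possibly with punctures. Hyperbolic structures on $S$ have geodesic boundary and a cusp at each puncture, and $\T(S)$ is the reduced Teichm\"uller space of such structures. For $\eo>0$, the \emph{$\eo$-relative part} $\T_{\eo}(S)$ consists of the structures whose boundary components all have length at most $\eo$. For a family $\Lambda=(\Lambda_\beta)$ of positive numbers indexed by the boundary components, $\T(S,\Lambda)$ consists of the structures with these boundary lengths.

We write $\C$ for the set of homotopy classes of simple closed curves that are homotopic neither to a point nor to a puncture. It contains the boundary components, and its other elements are called \emph{interior} curves. We write $\A$ for the set of classes of essential simple arcs with endpoints on $\partial S$, the endpoints being free to move on $\partial S$. The geodesic length of $\gamma\in\A\cup\C$ in a structure $X$ is $l_X(\gamma)$. Following Thurston \cite{Thurston} and Liu, Papadopoulos, Su and Th\'eret \cite{LPST}, we consider
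\[
d_\C(X,Y)=\log\sup_{\gamma\in\C}\frac{l_Y(\gamma)}{l_X(\gamma)},\qquad
d(X,Y)=\log\sup_{\gamma\in\A\cup\C}\frac{l_Y(\gamma)}{l_X(\gamma)},
\]
and the two length spectrum metrics
\[
d_L(X,Y)=\max\{d_\C(X,Y),d_\C(Y,X)\},\qquad \delta_L(X,Y)=\max\{d(X,Y),d(Y,X)\}.
\]
The one-holed torus (genus one, $b=1$, no punctures) has its own constants, so we set
\[
\nu=4\ \text{ if $S$ is a one-holed torus},\qquad \nu=2\ \text{ otherwise}.
\]

We need some standard hyperbolic geometry, for which we refer to \cite[Chapters 2--4]{Buser}. A \emph{hole} of a pair of pants is a boundary geodesic or a cusp, and a cusp has length $0$. If the holes have half-lengths $A,B>0$ and $C\ge0$, the \emph{seam} joining the first two has length $h$ given by
\begin{equation}\label{eq:seam}
\sinh A\sinh B\cosh h=\cosh C+\cosh A\cosh B .
\end{equation}
If the half-lengths are $A>0$ and $C_1,C_2\ge0$, the \emph{returning arc} at the first hole is the simple orthogeodesic from this hole to itself. Let $2v$ be its length. By the pentagon formula there are $A_1,A_2>0$ with
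\begin{equation}\label{eq:return}
A_1+A_2=A,\qquad \sinh v\sinh A_i=\cosh C_i\quad(i=1,2).
\end{equation}
Eliminating $A_1$ and $A_2$ gives
\begin{equation}\label{eq:return2}
\sinh^2v\,\sinh^2A=\cosh^2C_1+\cosh^2C_2+2\cosh A\cosh C_1\cosh C_2 .
\end{equation}
By the collar lemma, a simple closed geodesic of length $\ell$ has on each side an embedded collar of width $w(\ell)=\arsinh(1/\sinh(\ell/2))$.

Our subject is the comparison of $d_L$ with $\delta_L$. It was proved in \cite[\S3.3]{LPST} that $d_L\le\delta_L\le d_L+K$ on the intersection of $\T_{\eo}(S)$ with the $\epsilon$-thick part. Liu, Su and Zhong \cite[Theorem 1.5]{LSZ} removed the thickness assumption, with a constant $K$ depending only on $\eo$. To state our results, put
\[
u(x,A)=\arsinh\frac{\cosh x}{\sinh A},\qquad
\Phi(\eo,t)=\log\sup_{x\ge0}\frac{u(e^tx,\,e^{-t}\eo/2)}{u(x,\,\eo/2)},
\]
and $\log^+=\max\{\log,0\}$.

\begin{enumerate}
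\item On $\T_{\eo}(S)$ we have $\delta_L\le\Phi(\eo,d_L)$ (Theorem \ref{th:main}). As a bound valid for all surfaces, this is optimal for every value of $\eo$ and of $d_L$ (Theorem \ref{th:optimal}). It implies
\[
\delta_L\le d_L+\log^+\big(\sqrt8\,\sinh(\eo/2)\big)\qquad\text{and}\qquad \delta_L\le(1+\eo)\,d_L .
\]
\item The metrics $d_L$ and $\delta_L$ are \emph{equal} on $\T_{\eo}(S)$ when $\eo\le\log2$. If $S$ is not a pair of pants, they are equal there if and only if $\eo\le\frac\nu2\log2$ (Theorem \ref{th:equal}).
\item If $S$ is not a pair of pants, $d=d_\C$ on $\T(S,\Lambda)$ if and only if all boundary lengths are at most $\nu\arsinh1$ (Corollary \ref{co:fixed}).
\item If $S$ is not a pair of pants, the least $K$ such that $\delta_L\le d_L+K$ on $\T_{\eo}(S)$ is $\frac14\min\{b,2\}\,\eo+O(1)$, with an error depending only on $S$ (Theorem \ref{th:growth}).
\end{enumerate}

Any two structures lie in a common relative part, so (1) applies to the whole of $\T(S)$. Statement (3) extends work of Huang and Papadopoulos \cite{HP}, who proved for the one-holed torus that $d=d_\C$ when the boundary length is at most $4\arsinh1$ and that equality fails for sufficiently long boundary. We do not determine the exact thresholds for pairs of pants. On an individual surface, above the threshold, we determine the best $K$ only up to the bounded error in (4).

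\section{Weak metrics on $\T(S)$}

As in \cite{LPST,LSZ,JLP}, we study an arc inside the pair of pants that it determines. This method of replacing an arc by closed curves goes back to Minsky \cite{Minsky} and to Choi and Rafi \cite{CR}. We reduce the comparison, without any loss, to the single function $u$.

\subsection{Arcs in a pair of pants}

The function $u(x,A)$ increases with $x\ge0$ and decreases with $A>0$. Since $\arsinh$ is concave on $[0,\infty)$,
\begin{equation}\label{eq:concave}
u(x,B)\le\frac{\sinh A}{\sinh B}\,u(x,A)\qquad(0<B\le A).
\end{equation}
For $k\ge1$ and $A,A'>0$, set
\[
M_k(A,A')=\sup_{x\ge0}\frac{u(kx,A')}{u(x,A)} .
\]
The quotient tends to $k$ as $x\to\infty$, so $k\le M_k(A,A')<\infty$.

\begin{lemma}\label{le:M}
Let $k\ge1$ and $A,A'>0$.
\begin{enumerate}
\item If $\sinh A'\ge\sinh^kA$, then $M_k(A,A')=k$.
\item If $A'\le kA$ and $0<\theta\le1$, then $M_k(\theta A,\theta A')\le M_k(A,A')$.
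\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s=\sinh A$ and $v=u(x,A)$. The definition of $v$ can be written
\[
se^v=e^x+e^{-x}+se^{-v}.
\]
Since $k\ge1$, it follows that $s^ke^{kv}\ge e^{kx}+e^{-kx}+s^ke^{-kv}$. Hence
\[
\sinh kv\ge \frac{\cosh kx}{s^k}\ge\frac{\cosh kx}{\sinh A'},
\]
that is, $u(kx,A')\le kv$.

(2) Let $q=\sinh A/\sinh\theta A\ge1$. The function $y\coth y$ increases and $\coth y$ decreases, so
\[
\log\frac{\sinh A'}{\sinh\theta A'}=\int_\theta^1A'\coth(sA')\,ds\le\int_\theta^1kA\coth(skA)\,ds\le k\log q .
\]
Given $x\ge0$, choose $y\ge x$ with $\cosh y=q\cosh x$. Then
\[
\log\frac{\cosh ky}{\cosh kx}=k\int_x^y\tanh ks\,ds\ge k\log q .
\]
Therefore $u(y,A)=u(x,\theta A)$ and $u(ky,A')\ge u(kx,\theta A')$, which proves (2).
\end{proof}

\begin{lemma}\label{le:split}
The length $h$ in \eqref{eq:seam} satisfies
\[
h=\min\{u(C_1,A)+u(C_2,B)\ :\ C_1,C_2\ge0,\ C_1+C_2=C\}.
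\]
If $A=B$, then $h=2u(C/2,A)$.
\end{lemma}

\begin{proof}
We have $\sinh A\,\cosh u(x,A)=(\cosh^2A+\sinh^2x)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{align*}
&\sinh A\sinh B\,\cosh\big(u(C_1,A)+u(C_2,B)\big)\\
&\qquad=(\cosh^2A+\sinh^2C_1)^{1/2}(\cosh^2B+\sinh^2C_2)^{1/2}+\cosh C_1\cosh C_2\\
&\qquad\ge\cosh A\cosh B+\cosh C .
\end{align*}
Equality holds when $\sinh C_1/\cosh A=\sinh C_2/\cosh B$. This equation has a solution with $C_1+C_2=C$, which is $C_1=C_2$ when $A=B$.
\end{proof}

\subsection{An upper bound for $d$}

\begin{proposition}\label{pr:upper}
Let $X,Y\in\T(S)$ and $k\ge1$ satisfy $d_\C(X,Y)\le\log k$. Then
\[
d(X,Y)\le\max_\beta\ \log M_k\Big(\frac{l_X(\beta)}{\nu},\frac{l_Y(\beta)}{\nu}\Big),
\]
where $\beta$ ranges over the boundary components of $S$.
\end{proposition}

\begin{proof}
Since $M_k\ge k$, only arcs need to be considered. Let $\alpha\in\A$. A regular neighborhood of the union of $\alpha$ and the boundary components that it meets is a pair of pants. In each structure it is represented by a geodesic pair of pants with embedded interior, and $\alpha$ is a seam or a returning arc there. Each hole is a cusp or an element of $\C$, so its length is multiplied by at most $k$ from $X$ to $Y$. Primed letters will refer to $Y$.

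\medskip\noindent\textbf{Case 1.} The arc joins distinct boundary components, of half-lengths $A$ and $B$. Here $\nu=2$. Let $C$ be the third half-length, and choose $C_1,C_2$ realizing the minimum of Lemma \ref{le:split} in $X$. The length of a seam increases with the length of the third hole, and $C'\le kC_1+kC_2$. So the same lemma gives
\[
l_Y(\alpha)\le u(kC_1,A')+u(kC_2,B')\le\max\{M_k(A,A'),M_k(B,B')\}\;l_X(\alpha).
\]

\noindent\textbf{Case 2.} Both endpoints lie on one component, of half-length $A$. Write $l_X(\alpha)=2v$, and use \eqref{eq:return} in $X$ and in $Y$. Since $A_1+A_2=A$ and $A_1'+A_2'=A'$, there is an index $i$ with $A_i'\ge\theta A'$, where $\theta=A_i/A$. Then
\begin{equation}\label{eq:case2}
v=u(C_i,\theta A),\qquad v'=u(C_i',A_i')\le u(kC_i,\theta A').
\end{equation}
Thus $v'\le M_k(\theta A,\theta A')\,v\le M_k(A,A')\,v$ by Lemma \ref{le:M}(2). On a one-holed torus $C_1=C_2$, so $\theta=1/2$ and $v'\le M_k(A/2,A'/2)\,v$.
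\end{proof}

\subsection{Necessity of the condition on the boundary lengths}

We now show that the condition in Lemma \ref{le:M}(1) is necessary on every surface other than a pair of pants. For this we need the lengths of closed curves with an error per crossing that tends to zero. We use broken geodesics, as in D\'iaz and Series \cite{DS}.

Let $\Gamma$ be the union of the interior geodesics of a pants decomposition of $X$, and let $\gamma\in\C$ cross $\Gamma$ exactly $n\ge1$ times. Replace each of the $n$ subarcs of $\gamma$ by the orthogeodesic in its class. We obtain a closed path homotopic to $\gamma$ that alternates between orthogeodesics, of lengths $h_1,\dots,h_n$, and geodesic paths along $\Gamma$, of signed lengths $t_1,\dots,t_n$. We count $t_j$ as positive when the path turns left on reaching $\Gamma$. Put
\[
\psi(t)=2\log\cosh(t/2).
\]
This function is $1$-Lipschitz, and $|t|-\log4\le\psi(t)\le|t|$.

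\begin{lemma}\label{le:broken}
If $h_j\ge h>0$ for all $j$, then
\[
\Big|\,l_X(\gamma)-\sum_{j=1}^n\big(h_j+\psi(t_j)\big)\Big|\le-2n\log(1-e^{-h}).
\]
\end{lemma}

\begin{proof}
Up to sign and conjugation, the holonomy of $\gamma$ is the product of the matrices
\[
H_j=\begin{pmatrix}e^{h_j/2}&0\\0&e^{-h_j/2}\end{pmatrix}
\begin{pmatrix}\cosh(t_j/2)&\sinh(t_j/2)\\ \sinh(t_j/2)&\cosh(t_j/2)\end{pmatrix}.
\]
For $|z|\le1$, put $y=e^{-h_j}z$ and $\tau=\tanh(t_j/2)$. Then
\[
(1,z)H_j=e^{h_j/2}\cosh(t_j/2)\,(1+y\tau)\,\Big(1,\frac{y+\tau}{1+y\tau}\Big).
\]
So each $H_j$ maps the projective interval $[-1,1]$ into its interior, and the attracting fixed point of the product lies in this interval. The corresponding eigenvalue $e^{l_X(\gamma)/2}$ therefore equals $\prod_j e^{h_j/2}\cosh(t_j/2)(1+\eta_j)$, with $|\eta_j|\le e^{-h}$.
\end{proof}

\begin{proposition}\label{pr:example}
Suppose that $S$ is not a pair of pants. Let $k>1$, and let $\Lambda,\Lambda'$ satisfy
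\[
\sinh(\Lambda'_\beta/\nu)<\sinh^k(\Lambda_\beta/\nu)
\]
for some boundary component $\beta$. Then there are $X\in\T(S,\Lambda)$ and $Y\in\T(S,\Lambda')$ such that $k^{-1}\le l_Y(\gamma)/l_X(\gamma)\le k$ for every interior curve $\gamma$, while $l_Y(\alpha)>k\,l_X(\alpha)$ for some $\alpha\in\A$.
\end{proposition}

\begin{proof}
\textbf{The structures.} Choose a pants decomposition $\Gamma$. If $S$ is a one-holed torus, let $\sigma$ be its only curve. Otherwise there are at least two pairs of pants, and we choose $\sigma\subset\Gamma$ adjacent both to the pair of pants $P_1$ containing $\beta$ and to a different one, $P_2$.

Put $\mu=\sqrt k$, and let $\epsilon>0$ be small. In $X$, all curves of $\Gamma$ have length $\epsilon$ and zero twist, so that the hexagons of adjacent pants match up. In $Y$, the curve $\sigma$ has length $\mu\epsilon$ and twist $T\ge0$, measured in units of length. The other curves of $\Gamma$ have length $\epsilon$ and zero twist. The boundary lengths are $\Lambda$ and $\Lambda'$. Below, the constants in $O(\cdot)$ depend only on $S,k,\Lambda,\Lambda'$.

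\medskip\noindent\textbf{Lengths of curves.} Let $\gamma\in\C$ cross $\Gamma$ exactly $n\ge1$ times, with $N$ of the crossings not on $\sigma$. Since $\gamma$ is simple, its orthogeodesics are seams or returning arcs. By \eqref{eq:seam} and \eqref{eq:return2}, each has length $2\log(1/\epsilon)+O(1)$ in both structures.

Let $W$ be the mean of the $X$-lengths of the returning arcs at $\sigma$ in $P_1$ and in $P_2$. On the one-holed torus, let $W$ be the $X$-length of the seam joining the two sides of $\sigma$. Define $W'$ in the same way in $Y$; it does not depend on $T$. Consecutive orthogeodesics of $\gamma$ with both ends on $\sigma$ alternate between the two returning arcs. On the torus they are all equal to the seam, because $\gamma$ has equally many endpoints on the two sides of $\sigma$ and the two returning arcs cross. Hence
\[
\sum_j h_j=nW+O(N),\qquad \sum_j h_j'=nW'+O(N).
\]

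When $T=0$, the marking is represented by a map $X\to Y$ that respects the hexagons and is affine on $\Gamma$. Each foot of a seam or of a returning arc stays in the same side of the same hexagon, so it is displaced by $O(\epsilon)$. Twisting in the appropriate direction then adds $T$ to each signed length along $\sigma$. Thus $t_j'=\tau_j+O(\epsilon)$, where $\tau_j=\mu t_j+T$ at crossings with $\sigma$ and $\tau_j=t_j$ at the other crossings. Lemma \ref{le:broken} gives
\begin{equation}\label{eq:lengths}
\begin{split}
l_X(\gamma)&=\sum_j\big(W+\psi(t_j)\big)+O(N+n\epsilon),\\
l_Y(\gamma)&=\sum_j\big(W'+\psi(\tau_j)\big)+O(N+n\epsilon).
\end{split}
\end{equation}

\noindent\textbf{Choice of the twist.} Let
\[
F_T(t)=W'+\psi(\mu t+T)-k\big(W+\psi(t)\big),\qquad G(T)=\max_{t\in\mathbb R}F_T(t).
\]
The maximum exists since $\mu<k$, and $G$ is $1$-Lipschitz. The bounds on $\psi$ give $G(T)=T-(k-1)W+O(1)$ for $T\ge0$. So for small $\epsilon$ we can choose $T$ with
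\[
G(T)=-\sqrt\epsilon,\qquad T=(k-1)W+O(1).
\]

We distribute the errors in \eqref{eq:lengths} among the crossings. A crossing not on $\sigma$ contributes at most $-(k-1)W+O(1)$ to each of $l_Y(\gamma)-k\,l_X(\gamma)$ and $l_X(\gamma)-k\,l_Y(\gamma)$. A crossing on $\sigma$ contributes at most $-\sqrt\epsilon+O(\epsilon)$ to the first expression. Since $|t|\le(|\mu t+T|+T)/\mu$, it contributes at most
\[
-(k-1)W+T/\mu+O(1)=-(k-1)(1-1/\mu)W+O(1)
\]
to the second. For small $\epsilon$ all these contributions are negative. The remaining interior curves are those of $\Gamma$, whose length ratio is $1$ or $\mu$. This proves the assertion about curves.

\medskip\noindent\textbf{The arc.} Let $t_*$ be a point where $F_T$ attains its maximum. Join the feet of the two returning arcs across $\sigma$ by short disjoint segments; on the torus, close up the seam. This gives a simple closed curve with $N=0$, $n\le2$ and all $t_j=O(\epsilon)$. A Dehn twist about $\sigma$ adds $\pm\epsilon$ to every $t_j$. Applying a suitable power, we obtain a curve $c$ with all $t_j=t_*+O(\epsilon)$. By \eqref{eq:lengths}, as $\epsilon\to0$,
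\[
l_Y(c)-k\,l_X(c)\to0,\qquad l_X(c)\to\infty,\qquad l_Y(c)\to\infty.
\]

Cut the four-holed sphere $P_1\cup_\sigma P_2$ along $c$. One of the pieces is a pair of pants whose holes are $\beta$, $c$ and a hole of bounded length. On the torus, cutting along $c$ gives a pair of pants with holes $\beta,c,c$. Let $\alpha$ be the returning arc at $\beta$ in this pair of pants. By \eqref{eq:return2}, or by \eqref{eq:return} on the torus,
\[
l_X(\alpha)=l_X(c)-2\log\sinh(\Lambda_\beta/\nu)+o(1),
\]
and likewise in $Y$. Therefore
\[
l_Y(\alpha)-k\,l_X(\alpha)\longrightarrow 2\log\frac{\sinh^k(\Lambda_\beta/\nu)}{\sinh(\Lambda'_\beta/\nu)}>0 .\qedhere
\]
\end{proof}

\subsection{Comparison between the weak metrics}

\begin{theorem}\label{th:criterion}
Let $k\ge1$, and let $\Lambda'_\beta\le k\Lambda_\beta$ for all $\beta$. Consider the statements:
\begin{enumerate}
\item[(a)] $\sinh(\Lambda'_\beta/\nu)\ge\sinh^k(\Lambda_\beta/\nu)$ for all $\beta$;
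\item[(b)] for all $X\in\T(S,\Lambda)$ and $Y\in\T(S,\Lambda')$, the inequality $d_\C(X,Y)\le\log k$ implies $d(X,Y)\le\log k$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If $k>1$ and $S$ is not a pair of pants, the two are equivalent.
\end{theorem}

\begin{proof}
The implication follows from Proposition \ref{pr:upper} and Lemma \ref{le:M}(1). The converse is Proposition \ref{pr:example}.
\end{proof}

Papadopoulos and Su \cite{PS} showed that $d$ tends to Thurston's metric as the boundary lengths tend to zero. Jiang, Liu and Pan \cite{JLP} showed that $d-d_\C$ is bounded on $\T(S,\Lambda)$, by a constant depending on $S$ and $\Lambda$. We obtain an explicit constant and the exact range in which the difference vanishes.

\begin{corollary}\label{co:fixed}
Let $L=\max_\beta\Lambda_\beta$. On $\T(S,\Lambda)$ we have
\[
d_\C\le d\le d_\C+\log^+\sinh(L/\nu).
\]
If $S$ is not a pair of pants, then $d=d_\C$ on $\T(S,\Lambda)$ if and only if $L\le\nu\arsinh1$.
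\end{corollary}

\begin{proof}
Let $k=e^{d_\C(X,Y)}$, which is at least $1$ because $\C$ contains the boundary. Given $A>0$, put $B=\min\{A,\arsinh1\}$. Then $\sinh A\ge\sinh^kB$, so Lemma \ref{le:M}(1) and \eqref{eq:concave} give
\[
u(kx,A)\le k\,u(x,B)\le k\max\{1,\sinh A\}\,u(x,A).
\]
The inequality now follows from Proposition \ref{pr:upper}. If $L>\nu\arsinh1$, then (a) fails for $\Lambda'=\Lambda$ and any $k>1$, and so does (b).
\end{proof}

\section{Length spectrum metrics on $\T(S)$}

Throughout the rest of the paper, $R=\eo/2$. With this notation,
\[
\Phi(\eo,\log k)=\log M_k(R,R/k).
\]

\subsection{Comparison in the relative part}

Put $A_*=\frac12\log2$, so that $\sinh A_*=1/\sqrt8$ and $\coth A_*=3$. The derivative of $A\log\sinh A$ is
\[
g(A)=\log\sinh A+A\coth A .
\]
The function $g$ is strictly increasing, and $g(A_*)=-\frac32\log2+\frac32\log2=0$.

\begin{lemma}\label{le:threshold}
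If $A\le A_*$, then $\sinh(A/k)\ge\sinh^kA$ for all $k\ge1$. If $A>A_*$, this inequality fails for $k=A/A_*$. For all $A>0$, $k\ge1$ and $x\ge0$,
\begin{equation}\label{eq:star}
u(kx,A/k)\le k\,u\big(x,\min\{A,A_*\}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is equivalent to $(A/k)\log\sinh(A/k)\ge A\log\sinh A$. The function $A\log\sinh A$ strictly decreases on $(0,A_*]$ and strictly increases on $[A_*,\infty)$, which gives the first two assertions. With $B=\min\{A,A_*\}$ we have $\sinh(A/k)\ge\sinh(B/k)\ge\sinh^kB$, so \eqref{eq:star} follows from Lemma \ref{le:M}(1).
\end{proof}

\begin{theorem}\label{th:main}
For every $S$, every $\eo>0$ and all $X,Y\in\T_{\eo}(S)$,
\[
d_L(X,Y)\le\delta_L(X,Y)\le\Phi\big(\eo,d_L(X,Y)\big).
\]
Moreover, for all $t\ge0$,
\[
\Phi(\eo,t)\le t+\log^+\big(\sqrt8\,\sinh(\eo/2)\big)\qquad\text{and}\qquad\Phi(\eo,t)\le(1+\eo)\,t .
\]
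\end{theorem}

\begin{proof}
Let $k=e^{d_L(X,Y)}$. For a boundary component $\beta$, put $A=l_X(\beta)/\nu$ and $A'=l_Y(\beta)/\nu$. Then $A\le R$ and $A'\ge A/k$. By Lemma \ref{le:M}(2),
\[
M_k(A,A')\le M_k(A,A/k)\le M_k(R,R/k).
\]
Proposition \ref{pr:upper} gives $d(X,Y)\le\Phi(\eo,\log k)$, and the same holds with $X$ and $Y$ exchanged.

By \eqref{eq:star} and \eqref{eq:concave}, $M_k(R,R/k)\le k\max\{1,\sqrt8\sinh R\}$. This is the first bound on $\Phi$.

For the second, note that $g(A)\le2A$ for all $A>0$. This is clear for $A\le A_*$. For $A\ge A_*$ it follows from $\log\sinh A\le A-\log2$ and $A\coth A-A=2A/(e^{2A}-1)\le\log2$. Now fix $x$, and for $t\ge0$ put $y=e^tx$, $A=e^{-t}R$ and $v=u(y,A)$. Differentiating $\log\sinh v$ with respect to $t$ gives
\begin{equation}\label{eq:derivative}
\dot v\coth v=y\tanh y+A\coth A .
\end{equation}
Since $e^v\ge2\sinh v\ge e^y/\sinh A$, the right-hand side is at most $v+g(A)\le v+\eo$. As $\tanh v\le\min\{1,v\}$, we get $\dot v\le(1+\eo)v$. Integrating this gives the second bound.
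\end{proof}

\subsection{Equality of the two metrics}

\begin{theorem}\label{th:equal}
If $\eo\le\frac\nu2\log2$, then $\delta_L=d_L$ on $\T_{\eo}(S)$. If $S$ is not a pair of pants, the converse holds. Thus the exact threshold is $\log2$ for every surface with $\chi(S)\le-2$, and $\log4$ for the one-holed torus.
\end{theorem}

\begin{proof}
The condition on $\eo$ says that $\eo/\nu\le A_*$. Assume it, let $X,Y\in\T_{\eo}(S)$, and put $k=e^{d_L(X,Y)}$. For each boundary component $\beta$ we have $l_Y(\beta)\ge l_X(\beta)/k$, so Lemma \ref{le:threshold} gives
\[
\sinh(l_Y(\beta)/\nu)\ge\sinh^k(l_X(\beta)/\nu).
\]
By Theorem \ref{th:criterion}, $d(X,Y)\le\log k$. Exchanging $X$ and $Y$, we get $\delta_L(X,Y)=d_L(X,Y)$.

Now suppose that $\eo/\nu>A_*$. Put $k=\eo/(\nu A_*)$, and let $\Lambda_\beta=\eo$ and $\Lambda'_\beta=\eo/k$ for all $\beta$. By Lemma \ref{le:threshold}, Proposition \ref{pr:example} applies. It provides $X,Y\in\T_{\eo}(S)$ with $d_L(X,Y)=\log k<\delta_L(X,Y)$.
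\end{proof}

\subsection{Optimality of the comparison}

The function $\Phi$ comes from a pair of pants in which two holes shrink and the third grows. The third hole may be longer than $\eo$, so we attach to it a surface that does not increase $d_L$.

\begin{lemma}\label{le:cap}
Let $\ell_0,w_0>0$ and $1<k_1<k_2$. There are hyperbolic surfaces $Z,Z'$ of finite type, with connected geodesic boundaries of lengths $\ell_0$ and $k_1\ell_0$, such that both boundaries have an embedded collar of width $w_0$, and there is a $k_2$-bi-Lipschitz homeomorphism $Z\to Z'$ that is affine on the boundary.
\end{lemma}

\begin{proof}
Let $Z(\ell)$ be the pair of pants with two cusps and a boundary of length $\ell$, and put $\ell'=k_1\ell$. We first construct such a map $Z(\ell)\to Z(\ell')$ for small $\ell$.

On the collar $0\le r\le w(\ell)$, the metric is $dr^2+\ell^2\cosh^2r\,d\theta^2$. Here $\theta\in\mathbb R/\mathbb Z$ is measured from a foot of the returning arc. We use the map
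\[
(r,\theta)\mapsto(\rho r,\theta),\qquad \rho=w(\ell')/w(\ell)<1 .
\]
The radial factor $\rho$ tends to $1$ as $\ell\to0$. The tangential factor $k_1\cosh(\rho r)/\cosh r$ decreases in $r$, from $k_1$ to $\ell'\coth(\ell'/2)/(\ell\coth(\ell/2))\ge1$. So the map is $k_2$-bi-Lipschitz on the collar for small $\ell$.

The surface $Z(\ell)$ is made of four copies of a quadrilateral with three right angles, one ideal vertex and a side of length $q=\ell/4$ on the boundary. Take coordinates $\xi=4\theta$ and $y$ with $\cos(qy)=\tanh r$. The metric and the quadrilateral are then given by
\[
\frac{q^2(d\xi^2+dy^2)}{\sin^2(qy)},\qquad 0\le\xi\le1,\quad \cosh q\,\cos(qy)\le\cosh(q\xi).
\]
As $q\to0$, these converge smoothly to the half-plane metric and the region $0\le\xi\le1$, $\xi^2+y^2\ge1$. The boundary of the collar converges to $y=2$. Remove from the quadrilateral the collar and a horocyclic sector of fixed small size at the ideal vertex. What remains is a compact curvilinear polygon depending smoothly on $q$, up to and including $q=0$. The polygons for $\ell$ and $\ell'$ are therefore related by side-preserving maps, affine on the two curved sides, whose bi-Lipschitz constants tend to $1$. Extending isometrically over the sector and reflecting completes the construction.

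Finally, take $\ell=\ell_0/p$ with $p$ a large integer. Lift the map to a $p$-fold cyclic cover in which the boundary has connected preimage. The collars lift to collars of widths $w(\ell)$ and $w(\ell')$, which tend to infinity with $p$.
\end{proof}

\begin{theorem}\label{th:optimal}
For all $\eo>0$ and $t>0$,
\[
\Phi(\eo,t)=\sup\big\{\delta_L(X,Y)\ :\ X,Y\in\T_{\eo}(S),\ d_L(X,Y)=t\big\},
\]
where $S$ also varies, over all surfaces or only over those with two boundary components.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, the supremum is at most $\Phi(\eo,t)$. For the opposite inequality, let $k=e^t$, and fix $x>0$ and $1<k_1<k_2<k$. Let $P$ and $P'$ be the pairs of pants with half-lengths $(R,R,2x)$ and $(R/k,R/k,2k_1x)$. Fix a bi-Lipschitz homeomorphism $P\to P'$ that respects the holes and is affine on the third hole $c$.

Take $Z,Z'$ from Lemma \ref{le:cap}, with $\ell_0=4x$ and $w_0$ large. Glue $X=P\cup_cZ$ and $Y=P'\cup_cZ'$ so that the two maps combine into a homeomorphism $f:X\to Y$. We use $f$ to identify the markings. Both surfaces lie in the $\eo$-relative part.

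We claim that $d_L(X,Y)=\log k$ when $w_0$ is large enough. The two boundary components have length ratio $1/k$. Curves in $Z$, including $c$, have ratio between $1/k_2$ and $k_2$. Any other simple closed geodesic $\gamma$ of $X$ consists of equally many subarcs in $Z$ and in $P$.

A subarc in $Z$ crosses the collar twice, so its length $\lambda$ is at least $2w_0$. Its image has length at most
\[
k_2\lambda\le k\lambda-2(k-k_2)w_0 .
\]
A subarc in $P$ is simple. With its endpoints fixed, it is therefore homotopic to a path made of a segment of length $s_1$ along $c$, the returning arc at $c$, and a segment of length $s_2$ along $c$. Let $h$ be the length of that returning arc. The length $\lambda$ of the subarc satisfies
\[
\cosh\lambda=\cosh h\cosh s_1\cosh s_2\pm\sinh s_1\sinh s_2\ge(\cosh h-1)\cosh s_1\cosh s_2 .
\]
So $s_1+s_2-\lambda$ is bounded above in terms of $h$. The image of the subarc is thus homotopic, with fixed endpoints, to a path of length at most $k\lambda+\kappa$, where $\kappa$ depends only on the map $P\to P'$.

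If $2(k-k_2)w_0\ge\kappa$, summing over the subarcs gives $l_Y(\gamma)\le k\,l_X(\gamma)$. The same argument applies to $f^{-1}$, and the claim follows.

By Lemma \ref{le:split}, the seam of $P$ joining the two boundary components gives
\[
\delta_L(X,Y)\ge\log\frac{u(k_1x,R/k)}{u(x,R)} .
\]
Let $k_1\to k$, and take the supremum over $x>0$.
\end{proof}

\begin{remark}
The two explicit bounds of Theorem \ref{th:main} have the right size for large $\eo$. Taking $x=1$ in the definition of $\Phi$ and letting $t\to\infty$ gives
\[
\sup_t\big(\Phi(\eo,t)-t\big)\ge\log\big(\sinh R/\cosh1\big).
\]
Taking $x=R-\log R$ and $t=0$ in \eqref{eq:derivative} gives $\sup_t\Phi(\eo,t)/t\ge(1-o(1))\,\eo$ as $\eo\to\infty$.
\end{remark}

\section{The additive constant on a given surface}

The surfaces used in Theorem \ref{th:optimal} have unbounded complexity. We now fix $S$ and study
\[
K_S(\eo)=\sup\big\{\delta_L(X,Y)-d_L(X,Y)\ :\ X,Y\in\T_{\eo}(S)\big\}.
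\]
In this section, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $S$.

Let $\Delta=\{\alpha_1,\dots,\alpha_n\}$ be a maximal family of distinct elements of $\A$ with disjoint representatives. It cuts $S$ into hexagons and once-punctured discs, each of the latter being bounded by one arc and one boundary segment. Gluing right-angled pieces, we can prescribe the lengths of the $\alpha_j$ arbitrarily. We write $i(\gamma,\alpha_j)$ for the intersection number. For a boundary component, this means the number of endpoints of $\alpha_j$ on it.

\begin{lemma}\label{le:arcs}
Suppose that $l_X(\alpha_j)=e^{-s_j}$ with $s_j\ge0$. Then for every $\gamma\in\C$ and every boundary component $\beta$,
\[
l_X(\gamma)\asymp\sum_j(1+s_j)\,i(\gamma,\alpha_j),\qquad l_X(\beta)=2\sum_js_j\,i(\beta,\alpha_j)+O(1).
\]
\end{lemma}

\begin{proof}
Consider a boundary segment of a piece, running from $\alpha_j$ to $\alpha_{j'}$, and let $\lambda$ be its length. In a hexagon, $\lambda$ is given by \eqref{eq:seam}, with $A,B,C$ the lengths of the three arcs. In a punctured disc, $j=j'$ and $\sinh(\lambda/2)\sinh(e^{-s_j}/2)=1$. In both cases $\lambda=s_j+s_{j'}+O(1)$, and $\lambda$ is bounded below by a positive absolute constant. Summing along $\beta$ gives the second formula.

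The arcs cut a simple closed geodesic into subarcs. Each of them is homotopic, with endpoints sliding on $\Delta$, to one of these boundary segments. That segment is the orthogeodesic in the class, and the arcs have length at most $1$. So the subarc has length between $\lambda$ and $\lambda+2$, which gives the first formula.
\end{proof}

\begin{theorem}\label{th:growth}
If $S$ is not a pair of pants, then
\[
K_S(\eo)=\frac{\min\{b,2\}}{4}\,\eo+O(1)\qquad(\eo>0).
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound.} For $b\ge2$, Theorem \ref{th:main} gives $K_S(\eo)\le\eo/2+\frac12\log2$.

Suppose that $b=1$, and let $k=e^{d_L(X,Y)}$. Every arc falls under Case 2 in the proof of Proposition \ref{pr:upper}, whose notation we keep. Put $C=\max\{C_1,C_2\}$. We have $u(C,A_*)\le C+\arsinh\sqrt8\le C+2$. Since $A'\ge A/k$, it follows from \eqref{eq:case2} and \eqref{eq:star} that
\[
v'\le k\max\{v,\,C+2\}.
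\]
On the other hand, \eqref{eq:return} and $A_1+A_2\le R$ give
\[
\sinh^2v=\frac{\cosh C_1\cosh C_2}{\sinh A_1\sinh A_2}\ge e^{C-R}.
\]
By the concavity of $\arsinh$,
\[
v\ge e^{-R/2}\arsinh\big(e^{C/2}\big)\ge e^{-R/2}\Big(\frac C2+\log2\Big)\ge e^{-R/2}\,\frac{C+2}{3}.
\]
Hence $v'\le3ke^{R/2}v$, and $K_S(\eo)\le\eo/4+\log3$.

\medskip\noindent\textbf{Lower bound.} Since $K_S\ge0$, we may assume that $\eo$ is large. Put $m=\min\{b,2\}$ and $s=\sqrt{\eo}$. Choose $\alpha\in\A$, joining distinct boundary components if $b\ge2$, and a maximal family $\Delta$ containing $\alpha$. Since $S$ is not a pair of pants, $\alpha$ crosses an interior curve. A suitable power of the Dehn twist about that curve takes $\Delta$ to a maximal family $\Delta'$ that does not contain $\alpha$. By maximality, $\alpha$ crosses an arc of $\Delta'$.

Define $X$ by giving $\alpha$ the length $\exp(\kappa-m\eo/4)$, and the other arcs of $\Delta$ the length $1$. Each boundary component contains at most $2/m$ endpoints of $\alpha$. By Lemma \ref{le:arcs}, $X\in\T_{\eo}(S)$ if $\kappa$ is a large enough constant depending on $S$. Define $Y$ by giving all arcs of $\Delta'$ the length $e^{-s}$. Its boundary lengths are $O(s)$, so $Y\in\T_{\eo}(S)$.

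Let $|\gamma|$ be the length of $\gamma\in\C$ in a fixed structure. Any two fixed structures are bi-Lipschitz equivalent, so Lemma \ref{le:arcs} with all $s_j=0$ shows that $i(\gamma,\Delta)\asymp|\gamma|\asymp i(\gamma,\Delta')$. Applying the lemma to $X$ and $Y$, we get
\[
|\gamma|\lesssim l_X(\gamma)\lesssim s^2|\gamma|,\qquad l_Y(\gamma)\asymp s\,|\gamma| .
\]
Therefore $d_L(X,Y)\le\log s+O(1)$.

In the double of $Y$, the double of $\alpha$ crosses a simple closed geodesic of length $2e^{-s}$. The collar lemma gives $l_Y(\alpha)\ge w(2e^{-s})\ge s$. Thus
\[
\delta_L(X,Y)\ge\log s+m\eo/4-\kappa,
\]
and subtracting the bound for $d_L(X,Y)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{CR} Y.-E. Choi and K. Rafi, Comparison between Teichm\"uller and Lipschitz metrics, J. London Math. Soc. 76 (2007), 739--756.

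\bibitem{DS} R. D\'iaz and C. Series, Limit points of lines of minima in Thurston's boundary of Teichm\"uller space, Algebr. Geom. Topol. 3 (2003), 207--234.

\bibitem{HP} Y. Huang and A. Papadopoulos, Optimal Lipschitz maps on one-holed tori and the Thurston metric theory of Teichm\"uller space, Geom. Dedicata (2021); arXiv:1909.03639.

\bibitem{JLP} M. Jiang, L. Liu and H. Pan, Almost isometries between Teichm\"uller spaces, Ann. Acad. Sci. Fenn. Math. 43 (2018), 365--380.

\bibitem{LPST} L. Liu, A. Papadopoulos, W. Su and G. Th\'eret, On length spectrum metrics and weak metrics on Teichm\"uller spaces of surfaces with boundary, Ann. Acad. Sci. Fenn. Math. 35 (2010), 255--274.

\bibitem{LSZ} L. Liu, W. Su and Y. Zhong, On metrics defined by length spectra on Teichm\"uller spaces of surfaces with boundary, Ann. Acad. Sci. Fenn. Math. 40 (2015), 617--644.

\bibitem{Minsky} Y. Minsky, Extremal length estimates and product regions in Teichm\"uller space, Duke Math. J. 83 (1996), 249--286.

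\bibitem{PS} A. Papadopoulos and W. Su, Thurston's metric on Teichm\"uller space and the translation lengths of mapping classes, arXiv:1509.06499.

\bibitem{Thurston} W. P. Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.

\end{thebibliography}

\end{document}
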